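\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp bounds for intersections of iterated shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the least possible measure of the intersection of the $r$-iterated upper shadows of $\A\subset\binom{[n]}{k}$ and of its complement. The result holds for every $r$, provided $k/n$ and the measure of $\A$ stay away from zero and one. For half-sized families in the middle layer, the answer is $\min\{2\Phi(2r/\sqrt n)-1,\ 1/2+r/n\}$, where $\Phi$ is the normal distribution function. We also give an explicit lower bound valid for all values of the parameters, which proves a conjecture of Chau, Ellis and Tiba.
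\end{abstract}

\section{Introduction}

Let $\binom{[n]}{k}$ be the collection of $k$-element subsets of $[n]:=\{1,\ldots,n\}$, and let $\mu$ be the uniform probability measure on whichever such layer is being considered. Given $\A\subset\binom{[n]}{k}$ and $1\le r\le n-k$, the {\em $r$-iterated upper shadow} $\partial^{+r}(\A)$ consists of the $(k+r)$-sets that contain a member of $\A$. Put $\A^c:=\binom{[n]}{k}\setminus\A$. We call a $(k+r)$-set {\em mixed} if it contains both a member of $\A$ and a member of $\A^c$, and we denote the proportion of mixed sets by
$$\delta_r(\A):=\mu\big(\partial^{+r}(\A)\cap\partial^{+r}(\A^c)\big).$$

By the Kruskal--Katona theorem \cite{katona,kruskal}, initial segments of the lexicographic order have the smallest iterated upper shadows among families of their size. Friedgut conjectured that $\A$ and $\A^c$ cannot both be anywhere near as economical: if $k=n/2$, $r=\lceil\epsilon\sqrt n\rceil$ and $\alpha:=\mu(\A)$ is bounded away from $0$ and $1$, then $\delta_r(\A)$ should be bounded away from $0$. Chau, Ellis and Tiba \cite{cet} proved this. For $\epsilon\in(0,1)$, and $n$ large in terms of $\epsilon$ and $\alpha$, they obtained
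\begin{equation}\label{eq:cet}
\delta_r(\A)=\Omega\left(\frac{\epsilon^2\,\alpha(1-\alpha)}{\log\frac{1}{\epsilon\alpha(1-\alpha)}}\right).
\end{equation}
There are two natural half-sized examples in the middle layer. The {\em dictatorship} $\{A:1\in A\}$ has $\delta_r=1/2+r/n$. The {\em majority family} $\{A:|A\cap[n/2]|>n/4\}$, where $n\equiv2\pmod 4$, has $\delta_r=O(r/\sqrt n)$. Chau, Ellis and Tiba expressed the belief that the majority family is extremal, and conjectured that it gives the right order of magnitude.

\begin{conjecture}[Chau, Ellis and Tiba \cite{cet}]\label{conj:cet}
Every $\A\subset\binom{[n]}{n/2}$ of measure $1/2$ satisfies $\delta_r(\A)=\Omega(\epsilon)$, where $0<\epsilon\le1$ and $r=\lceil\epsilon\sqrt n\rceil$.
\end{conjecture}

(A bound on $\epsilon$ is implicit in \cite{cet}, as $\delta_r\le1$.) In this paper we prove the conjecture, and then solve the extremal problem asymptotically. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and let $I:=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Recall that $I(\alpha)=\Theta\big(\alpha\sqrt{\log(1/\alpha)}\big)$ for $0<\alpha\le1/2$. Our first result improves the dependence of \eqref{eq:cet} on both $\epsilon$ and $\alpha$, and needs no assumption on $n$ or $k$. Since $\delta_r(\A)=\delta_r(\A^c)$, it covers all families.

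\begin{theorem}\label{thm:linear}
Let $1\le r\le n-k$, and let $\A\subset\binom{[n]}{k}$ with $\alpha:=\mu(\A)\le1/2$. Then
$$\delta_r(\A)\ge\min\left\{\frac{\alpha}{2},\ \frac{r}{24\sqrt n}\,I(\alpha)\right\}.$$
\end{theorem}

For the main result, let $m(n,k,r,\alpha)$ be the minimum of $\delta_r(\A)$ over all $\A\subset\binom{[n]}{k}$ of measure $\alpha$; here $\alpha\binom nk$ is always assumed to be an integer. For $0<\alpha<1$ and $\rho>0$, define
$$G(\alpha,\rho):=\inf_{\lambda>0}\big[\Phi(z+\lambda\rho)-\Phi(z-\rho/\lambda)\big],\qquad\text{where }z:=\Phi^{-1}(\alpha),$$
and set $G(0,\rho)=G(1,\rho)=0$.

\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $k$, $r$ and $\alpha$ depend on $n$, with $1\le r\le n-k$ and with $k/n$ and $\alpha$ bounded away from $0$ and $1$. Put $\sigma:=\sqrt{k(n-k)/n}$.
\begin{enumerate}
\item[(i)] If $r=o(n)$, then
$$m(n,k,r,\alpha)=(1+o(1))\,G(\alpha,r/\sigma).$$
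\item[(ii)] If $r/\sqrt n\to\infty$, then $m(n,k,r,\alpha)=(1+o(1))\,\mu(\partial^{+r}(\LL))$, where $\LL\subset\binom{[n]}{k}$ is the lexicographic initial segment of measure $\min\{\alpha,1-\alpha\}$.
\end{enumerate}
\end{theorem}

The error in (i) is multiplicative, so the result gives the sharp constant even when $r=1$. The expression in the definition of $G$ comes from the threshold families $\{A:|A\cap S|\ge t\}$ with $|S|/(n-|S|)\approx\lambda^2$. It is easy to check that $\lambda=1$ is never optimal when $\alpha\neq1/2$. Theorem \ref{thm:main} also shows that the bound in Theorem \ref{thm:linear}, as a function of $\alpha$ and $r/\sqrt n$, is best possible up to an absolute constant factor (see Lemma \ref{lem:G}(d)). For half-sized families the infimum can be evaluated.

\begin{corollary}\label{cor:half}
As $n\to\infty$ through even values, uniformly in $1\le r\le n/2$,
$$m(n,n/2,r,1/2)=(1+o(1))\min\left\{2\Phi\left(\frac{2r}{\sqrt n}\right)-1,\ \frac12+\frac rn\right\}.$$
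\end{corollary}

The first term is the asymptotic value for the majority family, and the second is the value for the dictatorship. So the majority family is asymptotically extremal for $r\le\epsilon_0\sqrt n$, where
$$\epsilon_0:=\tfrac12\Phi^{-1}(3/4)=0.337\ldots,$$
but for each fixed $\epsilon>\epsilon_0$ it is beaten by the dictatorship, which is then asymptotically extremal. When $r=o(\sqrt n)$, the minimum is $(\sqrt{8/\pi}+o(1))\,r/\sqrt n$.

Apart from \cite{cet}, the closest earlier work concerns vertex isoperimetry in the Johnson graph, where two $k$-sets are adjacent if they share $k-1$ elements. Christofides, Ellis and Keevash \cite{cek} proved that if $\F\subset\binom{[n]}{k}$ has measure $\alpha$, then its outer vertex-boundary $b(\F)$ has measure at least $\alpha(1-\alpha)/(5\sigma)$. We point out that Conjecture \ref{conj:cet} itself can also be obtained by iterating their inequality: a $(k+r)$-set outside $\partial^{+r}(\A)$ is at distance more than $r$ from every $(k+r)$-set outside $\partial^{+r}(\A^c)$. In the other direction, Theorem \ref{thm:main} gives the sharp form of their inequality for dense families.

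\begin{corollary}\label{cor:johnson}
If $\F\subset\binom{[n]}{k}$, with $k/n$ and $\alpha:=\mu(\F)$ bounded away from $0$ and $1$, then $\mu(b(\F))\ge(2-o(1))\,I(\alpha)/\sigma$.
\end{corollary}

This is asymptotically attained by the families $\{A:|A\cap[\lfloor n/2\rfloor]|\ge t\}$, in agreement with a conjecture reported by Bollob\'as and Leader \cite{bl}.

We prove the case $r=1$ of Theorem \ref{thm:linear} by the induction scheme of \cite{cek}, using the function $I$ as Bobkov \cite{bobkov} did on the cube. Compressions then express $\delta_r$ as a sum of $r$ instances of $\delta_1$. For Theorem \ref{thm:main}, we regard a compressed family as an increasing set of lattice paths, in the manner of Frankl \cite{frankl}, and pass to a limiting problem about Brownian motion. The main new ingredient is the solution of this problem (Theorem \ref{thm:gauss}). We show that an increasing event depending on the path at two or more times can always be perturbed to a better one. Reducing the dimension of a Gaussian minimiser by taking its second variation under translations is an idea from \cite{mr,bbj}; see also \cite{heilman}. We combine the translation with a rank-one decrease of the covariance, as in Eldan's stochastic localization \cite{eldan}, in a direction chosen to preserve the Markov property.

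\section{Proof of Theorem \ref{thm:linear}.}

Let $K^r(\A)$ be the family of $(k+r)$-sets all of whose $k$-subsets lie in $\A$, that is, the complement of $\partial^{+r}(\A^c)$. From the definitions and the local LYM inequality,
\begin{equation}\label{eq:lym}
\delta_r(\A)=\mu(\partial^{+r}(\A))-\mu(K^r(\A)),\qquad \mu(K^r(\A))\le\mu(\A)\le\mu(\partial^{+r}(\A)).
\end{equation}
We use the following standard facts: $I$ is concave and symmetric about $1/2$, it satisfies $I''=-1/I$ on $(0,1)$, and $I(\alpha)\le\alpha\sqrt{2\log(1/\alpha)}$. (For the last, $x:=I(\alpha)/\alpha$ is the mean of a standard normal variable conditioned on its upper tail of probability $\alpha$, so $e^{x^2}\le e^{x^2/2}/\alpha$ by Jensen's inequality.)

We begin with the case $r=1$.

\begin{lemma}\label{lem:one}
If $0\le k\le n-1$ and $\A\subset\binom{[n]}{k}$ has measure $\alpha$, then $\delta_1(\A)\ge I(\alpha)/(12\sqrt n)$.
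\end{lemma}

\begin{proof}
We use induction on $n$. There is nothing to prove if $\alpha\in\{0,1\}$, which includes the case $k=0$. If $k=n-1$ and $0<\alpha<1$, then $\delta_1(\A)=1$. So assume that $1\le k\le n-2$ and, by symmetry, that $0<\alpha\le1/2$. As $\alpha\ge2^{-n}$, we have $I(\alpha)/\alpha\le2\sqrt n$, and concavity gives
\begin{equation}\label{eq:lip}
|I'(\alpha)|\le2\sqrt n,\qquad I(y)\ge I(\alpha)-2\sqrt n\,|y-\alpha|\quad(0\le y\le1).
\end{equation}

Let $\A_0:=\{A\in\A:n\notin A\}$ and $\A_1:=\{A\setminus\{n\}:n\in A\in\A\}$, viewed as families on $[n-1]$, and let $\alpha_0,\alpha_1$ be their measures. Put $D:=\alpha_1-\alpha_0$ and $\theta:=(k+1)/n$. Then
$$\alpha=\alpha_0+\tfrac knD,\qquad(1-\theta)\alpha_0+\theta\alpha_1=\alpha+D/n.$$
A $(k+1)$-subset of $[n-1]$ is mixed for $\A$ exactly when it is mixed for $\A_0$. For $B\in\binom{[n-1]}{k}$, the set $B\cup\{n\}$ is mixed exactly when $B$ belongs to
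$$\big(\A_0\cup\partial^{+1}(\A_1)\big)\setminus\big(\A_0\cap K^1(\A_1)\big).$$
This family contains all the mixed sets of $\A_1$, and by \eqref{eq:lym} its measure is at least $\max\{\alpha_0,\alpha_1\}-\min\{\alpha_0,\alpha_1\}$. Hence
\begin{equation}\label{eq:rec}
\delta_1(\A)\ge(1-\theta)\,\delta_1(\A_0)+\theta\max\{\delta_1(\A_1),|D|\}.
\end{equation}

Case 1: $|D|\le I(\alpha)/(10\sqrt n)$. By \eqref{eq:lip}, we have $I\ge I(\alpha)/2$, and so $I''\ge-2/I(\alpha)$, between $\alpha_0$ and $\alpha_1$. Taylor's theorem gives
$$(1-\theta)I(\alpha_0)+\theta I(\alpha_1)\ge I(\alpha)-\frac{|I'(\alpha)D|}{n}-\frac{D^2}{I(\alpha)}\ge\left(1-\frac1{5n}-\frac1{100n}\right)I(\alpha)\ge\sqrt{\frac{n-1}{n}}\,I(\alpha).$$
The result follows from \eqref{eq:rec} and the induction hypothesis.

Case 2: $|D|>I(\alpha)/(10\sqrt n)$. Since $|\alpha_0-\alpha|\le\theta|D|$, the induction hypothesis, \eqref{eq:lip} and \eqref{eq:rec} give
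\[\delta_1(\A)\ge(1-\theta)\frac{I(\alpha)-2\sqrt n\,\theta|D|}{12\sqrt n}+\theta|D|\ge(1-\theta)\frac{I(\alpha)}{12\sqrt n}+\frac56\,\theta|D|\ge\frac{I(\alpha)}{12\sqrt n}.\qedhere\]
\end{proof}

Recall that the compression $C_{ij}$ replaces $j$ by $i$ in each member of $\A$ that contains $j$ but not $i$, unless the resulting set is already in $\A$. It preserves size, and $\partial^{+1}(C_{ij}\A)\subset C_{ij}(\partial^{+1}(\A))$; see \cite{frankl} for the equivalent statement about lower shadows. So it does not enlarge iterated upper shadows. Since $(C_{ij}\A)^c=C_{ji}(\A^c)$, it does not increase
$$\delta_r(\A)=\mu(\partial^{+r}(\A))+\mu(\partial^{+r}(\A^c))-1.$$
When proving lower bounds we may therefore assume that $\A$ is {\em compressed}, meaning fixed by all $C_{ij}$ with $i<j$. Equivalently, whenever $A\in\A$ and $A'$ is a $k$-set with $|A'\cap[i]|\ge|A\cap[i]|$ for all $i$, we have $A'\in\A$.

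If $\A$ is compressed, then a $(k+r)$-set lies in $\partial^{+r}(\A)$ iff its $k$ smallest elements form a member of $\A$, and it lies in $K^r(\A)$ iff its $k$ largest elements do. In particular, these two families are compressed as well.

\begin{lemma}\label{lem:sum}
If $\A\subset\binom{[n]}{k}$ is compressed and $1\le r\le n-k$, then
$$\delta_r(\A)\ge\frac{r}{12\sqrt n}\min\big\{I(\mu(K^r(\A))),\ I(\mu(\partial^{+r}(\A)))\big\}.$$
\end{lemma}

\begin{proof}
Let $\A_{i,j}$ be the family of $(k+i+j)$-sets that become members of $\A$ on deleting their $i$ smallest and $j$ largest elements. These families are compressed, and
$$K^r(\A)=\A_{r,0}\subset\A_{r-1,1}\subset\cdots\subset\A_{0,r}=\partial^{+r}(\A).$$
When $i+j=r-1$, we have $K^1(\A_{i,j})=\A_{i+1,j}$ and $\partial^{+1}(\A_{i,j})=\A_{i,j+1}$. By \eqref{eq:lym}, it follows that $\delta_r(\A)=\sum_{i+j=r-1}\delta_1(\A_{i,j})$, and that each of the $r$ families in this sum has measure between $\mu(K^r(\A))$ and $\mu(\partial^{+r}(\A))$. Now apply Lemma \ref{lem:one} and the concavity of $I$.
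\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}.]
We may assume that $\A$ is compressed and that $\delta_r(\A)<\alpha/2$. By \eqref{eq:lym}, both $\mu(K^r(\A))$ and $\mu(\partial^{+r}(\A))$ lie in $[\alpha/2,3\alpha/2]\subset[\alpha/2,1-\alpha/2]$. On this interval $I\ge I(\alpha/2)\ge I(\alpha)/2$, so Lemma \ref{lem:sum} completes the proof.
\end{proof}

As $I(\alpha)\ge\alpha/2$ for $\alpha\le1/2$, Theorem \ref{thm:linear} implies that every family $\A$ satisfies
\begin{equation}\label{eq:var}
\mu(\A)(1-\mu(\A))\le\frac{48\sqrt n}{r}\,\delta_r(\A)\qquad\text{if }r\le\sqrt n.
\end{equation}

\section{Proof of Theorem \ref{thm:main}.}

We first collect some elementary facts about $G$ and about the lexicographic order, in which $A$ precedes $B$ if $\min(A\triangle B)\in A$.

\begin{lemma}\label{lem:G}
The function $G$ is continuous on $(0,1)\times(0,\infty)$. Moreover:
\begin{enumerate}
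\item[(a)] $G(\alpha,\rho)/\rho\to2I(\alpha)$ as $\rho\to0$, locally uniformly in $\alpha\in(0,1)$;
\item[(b)] $G(\alpha,\rho)\to\min\{\alpha,1-\alpha\}$ as $\rho\to\infty$, locally uniformly in $\alpha\in(0,1)$;
\item[(c)] $G(1/2,\rho)=\min\{2\Phi(\rho)-1,1/2\}$;
\item[(d)] $G(\alpha,\rho)\le\min\{\alpha,6\rho I(\alpha)\}$ for $0<\alpha\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression $\Phi(z+\lambda\rho)-\Phi(z-\rho/\lambda)$ extends to a jointly continuous function with $\lambda\in[0,\infty]$, taking the values $\alpha$ and $1-\alpha$ at the endpoints. So $G$ is continuous and $G\le\min\{\alpha,1-\alpha\}$. The interval $[z-\rho/\lambda,z+\lambda\rho]$ contains $[z-\rho,z]$ or $[z,z+\rho]$, which gives (b). It also has a subinterval of length $2\rho$ containing $z$, and its length is exactly $2\rho$ when $\lambda=1$. This gives (a).

For (c), we must minimise the even function $\psi(u):=\Phi(\rho e^u)+\Phi(\rho e^{-u})-1$. The derivative $\psi'(u)$ has the sign of $2u-\rho^2\sinh 2u$, which is concave on $[0,\infty)$ and vanishes at $0$. So on $[0,\infty)$ the function $\psi$ either decreases, or increases and then decreases. Its infimum is therefore $\min\{\psi(0),\psi(\infty)\}$.

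For (d), we may assume $\rho I(\alpha)\le\alpha$. Then $\rho|z|=\rho I'(\alpha)\le1$, so $\varphi\le e\,\varphi(z)$ on $[z-\rho,z+\rho]$, and we take $\lambda=1$.
\end{proof}

\begin{lemma}\label{lem:lex}
If $k/n\to\kappa\in(0,1)$ and $r=o(n)$, then every lexicographic initial segment $\LL\subset\binom{[n]}{k}$ satisfies $\mu(\partial^{+r}(\LL))=\mu(\LL)+o(1)$.
\end{lemma}

\begin{proof}
Assume $\LL\ne\emptyset$, let $L$ be its last member, and fix $d\in\mathbb N$. The subsets of $[d]$ that precede or equal $L\cap[d]$ form a family $\mathcal U$ closed under taking supersets in $[d]$. Thus $B\cap[d]\in\mathcal U$ for every $B\in\partial^{+r}(\LL)$. On the other hand, every $k$-set $A$ with $A\cap[d]\in\mathcal U\setminus\{L\cap[d]\}$ belongs to $\LL$. In both layers, the intersection of a random set with $[d]$ converges in law to a $\kappa$-biased random subset of $[d]$. Hence
$$0\le\mu(\partial^{+r}(\LL))-\mu(\LL)\le\max\{\kappa,1-\kappa\}^d+o(1),$$
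and $d$ was arbitrary.
\end{proof}

We turn to the Gaussian problem. Call a pair of vectors $a,b\in(0,\infty)^N$ {\em admissible} if $a_1/b_1<\cdots<a_N/b_N$, and let $\Sigma(a,b)$ be the symmetric matrix with $(i,j)$ entry $a_ib_j$ for $i\le j$. If $Z$ is a standard Brownian motion, this is the covariance matrix of $(b_iZ(a_i/b_i))_{i=1}^N$, so it is positive definite. We order $\R^N$ coordinatewise, use `increasing' in the weak sense, and write $\one$ for the all-ones vector.

\begin{theorem}\label{thm:gauss}
Let $(a,b)$ be admissible, and let $W$ be a centred Gaussian vector with covariance $\Sigma(a,b)$. For every up-set $U\subset\R^N$ and every $\rho>0$,
$$\Pr[W+\rho a\in U]-\Pr[W-\rho b\in U]\ge G(\Pr[W\in U],\rho).$$
\end{theorem}

\begin{proof}
Dividing the $i$th coordinate by $b_i$ for each $i$ preserves up-sets and replaces $(a,b)$ by $(t,\one)$, where $t_i:=a_i/b_i$. So it is enough to consider $W=Z_t:=(Z(t_1),\ldots,Z(t_N))$, with $a=t$ and $b=\one$. Fix $\rho$ and $\alpha:=\Pr[W\in U]$. We may assume that $0<\alpha<1$, and we put $z:=\Phi^{-1}(\alpha)$.

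We use induction on $N$. If $N=1$, then $U$ is a half-line with endpoint $-z\sqrt{t_1}$, and the left-hand side is $\Phi(z+\rho\sqrt{t_1})-\Phi(z-\rho/\sqrt{t_1})\ge G(\alpha,\rho)$. Now let $N\ge2$ and fix any $0<T_0<T_1$. Let $\Delta$ be the infimum of
$$\Pr[Z_t+\rho t\in U]-\Pr[Z_t-\rho\one\in U]$$
over all $T_0\le t_1\le\cdots\le t_N\le T_1$ and all up-sets $U$ with $\Pr[Z_t\in U]=\alpha$. Suppose for a contradiction that $\Delta<G(\alpha,\rho)$.

\medskip\noindent{\em Step 1: the infimum is attained.}
For an up-set $U\ne\emptyset,\R^N$, put $F(w):=\sup\{c:w-c\one\in U\}$. This function is real-valued and increasing, and $F(w+c\one)=F(w)+c$ for all $c$. Any function with these properties is $1$-Lipschitz for $\|\cdot\|_\infty$. Also, for any fixed $v$,
$$F(Z_t+v)=Z(t_1)+F(Z_t-Z(t_1)\one+v)$$
has no atoms, because the two summands are independent. Since $\{F>0\}\subset U\subset\{F\ge0\}$, we may replace $U$ by $\{F>0\}$ and minimise over pairs $(F,t)$. The absence of atoms also shows that $\Pr[F(Z_t+v)>0]$ is jointly continuous in $(F,t,v)$, under locally uniform convergence of $F$. Finally, the constraint $\Pr[F(Z_t)>0]=\alpha$ bounds $|F(0)|$, since $|F(Z_t)-F(0)|\le\max_{s\le T_1}|Z(s)|$. By the Arzel\`a--Ascoli theorem there is a minimiser $(U,t)$, which we fix.

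\medskip\noindent{\em Step 2: the minimiser depends on every coordinate.}
If $t_i=t_{i+1}$, then restricting $U$ to the hyperplane $w_i=w_{i+1}$ contradicts the induction hypothesis. So the $t_i$ are distinct; put $\Sigma:=\Sigma(t,\one)$. For $v\in\R^N$ and positive definite $\Gamma$, let $p(v,\Gamma)$ be the measure of $U$ under the Gaussian law with mean $v$ and covariance $\Gamma$. This is a smooth function, and we write $\nabla p$ for its gradient in $v$.

We claim that all coordinates of $\nabla p$ are strictly positive. Indeed, $U=\{w:w_i>\tau\}$, where $\tau\in[-\infty,\infty]$ is a decreasing function of the other $N-1$ coordinates. Conditioning on those coordinates shows that $\partial p/\partial v_i$ is the expectation of the conditional density of the $i$th coordinate at $\tau$. This is positive unless $\tau$ is infinite almost everywhere. In that case $U$ agrees almost everywhere with the cylinder over the up-set $\{\tau=-\infty\}\subset\R^{N-1}$, again contradicting the induction hypothesis.

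\medskip\noindent{\em Step 3: a perturbation.}
By Step 2, there is $\beta>0$ such that the vector
$$u:=(-\beta t_1,1,\ldots,1)$$
is orthogonal to $\nabla p(0,\Sigma)$. For small real $\eta$, of either sign, put $\Sigma_\eta:=\Sigma-\eta^2uu^{\mathsf T}$. Its entries are
$$(\Sigma_\eta)_{11}=t_1(1-\beta^2t_1\eta^2),\qquad(\Sigma_\eta)_{1j}=t_1(1+\beta\eta^2),\qquad(\Sigma_\eta)_{ij}=t_i-\eta^2\qquad(2\le i\le j).$$
Hence $\Sigma_\eta=\Sigma(a,b)$ for each of the following two pairs:
\begin{align}
a&=\left(t_1,\frac{t_2-\eta^2}{1+\beta\eta^2},\ldots,\frac{t_N-\eta^2}{1+\beta\eta^2}\right),& b&=\one+\beta\eta^2u;\label{eq:first}\\
a&=t-\eta^2u,& b&=\left(\frac{1-\beta^2t_1\eta^2}{1+\beta\eta^2},1,\ldots,1\right).\label{eq:second}
\end{align}
For small $\eta$, both pairs are admissible, and both satisfy $a_1/b_1\ge t_1\ge T_0$ and $a_N/b_N\le t_N\le T_1$.

Gaussian densities satisfy the heat equation, so $\frac{d}{dx}p(v,\Sigma-xuu^{\mathsf T})|_{x=0}=-\frac12(u\cdot\nabla)^2p(v,\Sigma)$. The terms of order $\eta^2$ therefore cancel in the Taylor expansion
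\begin{equation}\label{eq:heat}
p(v+\eta u,\Sigma_\eta)=p(v,\Sigma)+\eta\,u\cdot\nabla p(v,\Sigma)+O(|\eta|^3),
\end{equation}
valid for each fixed $v$. In particular, $p(\eta u,\Sigma_\eta)=\alpha+O(|\eta|^3)$. As $\one\cdot\nabla p(0,\Sigma)>0$, there is a vector $v_\eta=\eta u+O(|\eta|^3)\one$ with $p(v_\eta,\Sigma_\eta)=\alpha$.

After rescaling the coordinates, the up-set $U-v_\eta$ with either of the pairs \eqref{eq:first}, \eqref{eq:second} is a competitor in the definition of $\Delta$. Put $m^+:=\nabla p(\rho t,\Sigma)$ and $m^-:=\nabla p(-\rho\one,\Sigma)$. Since $a-t$ and $b-\one$ are $O(\eta^2)$, we obtain from \eqref{eq:heat} that
\begin{align}
0&\le p(v_\eta+\rho a,\Sigma_\eta)-p(v_\eta-\rho b,\Sigma_\eta)-\Delta\notag\\
&=\eta\,(m^+-m^-)\cdot u+\rho\,m^+\cdot(a-t)+\rho\,m^-\cdot(b-\one)+O(|\eta|^3).\label{eq:variation}
\end{align}
As $\eta$ can have either sign, $m^+\cdot u=m^-\cdot u$. Call this common value $\gamma$.

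If $\gamma\le0$, use \eqref{eq:first}. Then
$$m^-\cdot(b-\one)=\beta\gamma\eta^2\le0,\qquad m^+\cdot(a-t)\le-\eta^2\sum_{i\ge2}m_i^+.$$
If $\gamma>0$, use \eqref{eq:second}. Then
$$m^-\cdot(b-\one)\le0,\qquad m^+\cdot(a-t)=-\gamma\eta^2.$$
Here we used that $m^+$ and $m^-$ have positive coordinates. In both cases, \eqref{eq:variation} is negative for small $\eta\ne0$. This contradiction proves the theorem.
\end{proof}

Families such as the dictatorship depend on information that is lost in the Gaussian limit, and so they give rise to functions rather than sets. The following extension handles this.

\begin{corollary}\label{cor:func}
Let $a,b,W,\rho$ be as in Theorem \ref{thm:gauss}. Let $f,g:\R^N\to[0,1]$ be increasing functions such that $g(w)=1$ whenever $f(w)>0$. If $\alpha\in(0,1)$ and $\E f(W)\le\alpha\le\E g(W)$, then
$$\E g(W+\rho a)-\E f(W-\rho b)\ge G(\alpha,\rho).$$
\end{corollary}

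\begin{proof}
Again we may take $W=Z_t$, $a=t$ and $b=\one$. Consider the up-sets
$$U^-:=\{(x,w,y):\Phi(y)>1-f(w)\},\qquad U^+:=\{(x,w,y):\Phi(x)>1-g(w)\}$$
in $\R\times\R^N\times\R$. By hypothesis, $U^-\subset U^+$. Let $X,Y$ be standard normal variables, independent of each other and of $W$. Then $(X,W,Y)$ lies in $U^-$ with probability $\E f(W)$, and in $U^+$ with probability $\E g(W)$. So for a suitable $c\in[-\infty,\infty]$, it lies in the up-set $U:=U^-\cup(U^+\cap\{w_1>c\})$ with probability exactly $\alpha$.

For small $\tau>0$, put $X_\tau:=Z(\tau^2)/\tau$ and $Y_\tau:=\tau Z(\tau^{-2})$. The vector $(X_\tau,W,Y_\tau)$ has covariance $\Sigma\big((\tau,t,1/\tau),(1/\tau,\one,\tau)\big)$. Apply Theorem \ref{thm:gauss} to this vector and to $U$. Since $U^-\subset U\subset U^+$, we get
\begin{multline*}
\Pr[\Phi(X_\tau+\rho\tau)>1-g(W+\rho t)]-\Pr[\Phi(Y_\tau-\rho\tau)>1-f(W-\rho\one)]\\
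\ge G\big(\Pr[(X_\tau,W,Y_\tau)\in U],\rho\big).
\end{multline*}
As $\tau\to0$, the Gaussian vectors $(X_\tau,W,Y_\tau)$ and $(X_\tau+\rho\tau,W,Y_\tau-\rho\tau)$ both converge in total variation to $(X,W,Y)$. The result follows by the continuity of $G$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}.]
By passing to subsequences, we may assume that $k/n\to\kappa\in(0,1)$, that $\rho_n:=r/\sigma\to\rho\in[0,\infty]$, and that the prescribed measure converges. From now on, $\alpha\in(0,1)$ denotes its limit and $z:=\Phi^{-1}(\alpha)$. Let $\A$ be a compressed family attaining the minimum, and put
$$\X:=K^r(\A),\qquad\Y:=\partial^{+r}(\A).$$

\medskip\noindent{\em The case $\rho=\infty$.}
By Lemma \ref{lem:sum}, $\min\{I(\mu(\X)),I(\mu(\Y))\}\to0$. In view of \eqref{eq:lym}, this means that $\min\{\mu(\X),1-\mu(\Y)\}\to0$. Now
$$\delta_r(\A)=\mu(\partial^{+r}(\A))-\mu(\X)=\mu(\partial^{+r}(\A^c))-(1-\mu(\Y)),$$
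so $\delta_r(\A)\ge\mu(\partial^{+r}(\LL))-o(1)$ by the Kruskal--Katona theorem. Conversely, one of $\LL,\LL^c$ has the prescribed measure, and $\delta_r(\LL)=\delta_r(\LL^c)\le\mu(\partial^{+r}(\LL))$. This proves (ii). Together with Lemmas \ref{lem:G}(b) and \ref{lem:lex}, it also proves (i) when $\rho=\infty$.

\medskip
We assume from now on that $\rho<\infty$. By Lemma \ref{lem:G}, we must show that $\delta_r(\A)\to G(\alpha,\rho)$ if $\rho>0$, and that $\delta_r(\A)/\rho_n\to2I(\alpha)$ if $\rho=0$.

\medskip\noindent{\em The upper bound.}
Fix $\lambda>0$, and put $s:=\lambda^2/(1+\lambda^2)$, $S:=[\lfloor sn\rfloor]$ and $\sigma_s:=\sigma\sqrt{s(1-s)}$. List the $k$-sets $A$ in decreasing order of $|A\cap S|$, breaking ties by the lexicographic order of $A\setminus S$, and breaking any remaining ties arbitrarily. Let $\B$ be the initial segment of this list with the prescribed measure, let $L$ be its last member, and put $t:=|L\cap S|$. Let $\LL'$ be the lexicographic initial segment of $(k-t)$-subsets of $[n]\setminus S$ that ends at $L\setminus S$.

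If $B$ is mixed for $\B$, then $t\le|B\cap S|\le t+r$. Moreover, if $|B\cap S|=t$ then $B\setminus S\in\partial^{+r}(\LL')$, and if $|B\cap S|=t+r$ then $B\setminus S\notin\LL'\setminus\{L\setminus S\}$. Let $q_j$ be the proportion of $(k+r)$-sets $B$ with $|B\cap S|=t+j$. The central and local limit theorems for the hypergeometric distribution give
$$t=ks-(z+o(1))\sigma_s,\qquad q_j=\frac{1+o(1)}{\sigma_s}\,\varphi\left(z+\frac{rs-j}{\sigma_s}\right)\quad\text{uniformly in }0\le j\le r.$$
Note that $rs/\sigma_s=\lambda\rho_n$ and $r(1-s)/\sigma_s=\rho_n/\lambda$. Applying Lemma \ref{lem:lex} to $\LL'$, we find that
\begin{align*}
\delta_r(\A)\le\delta_r(\B)&\le(\mu(\LL')+o(1))\,q_0+\sum_{j=1}^{r-1}q_j+(1-\mu(\LL')+o(1))\,q_r\\
&=(1+o(1))\big[\Phi(z+\lambda\rho_n)-\Phi(z-\rho_n/\lambda)\big].
\end{align*}
For the last step, the sum is a Riemann sum if $\rho>0$, while if $\rho=0$ both sides equal $(1+o(1))r\varphi(z)/\sigma_s$. The upper bound follows by taking the infimum over $\lambda$ if $\rho>0$, and by taking $\lambda=1$ if $\rho=0$.

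\medskip\noindent{\em Passing to Gaussian space.}
Fix $N\in\mathbb N$; the $o(\cdot)$ terms below may depend on $N$. Put $a:=(j/(N+1))_{j=1}^N$ and $b:=\one-a$. Let $W$ be centred Gaussian with covariance $\Sigma(a,b)$, so that $W$ is a Brownian bridge sampled at $N$ equally spaced times. Put $n_j:=\lfloor jn/(N+1)\rfloor$, and divide $[n]$ into the {\em blocks} $V_j:=[n_{j+1}]\setminus[n_j]$, for $0\le j\le N$. For large $n$, each block has size at most $n/N$. The {\em profile} of a set $B$ is the vector $(|B\cap[n_j]|)_{j=1}^N$. Let
$$Q:=\{h\in\mathbb Z^N:\|h-ka\|_\infty\le2\sigma\log n\}.$$

For $\ell\in\{k,k+r\}$, let $P_\ell(h)$ be the proportion of $\ell$-sets with profile $h$. This equals $\prod_{j=0}^N\binom{|V_j|}{h_{j+1}-h_j}/\binom n\ell$, where $h_0:=0$ and $h_{N+1}:=\ell$. Stirling's formula gives the usual local limit theorem
\begin{equation}\label{eq:llt}
P_\ell(h)=(1+o(1))\Pr[\lfloor\ell a+\sigma W\rfloor=h]\qquad\text{uniformly in }h\in Q,
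\end{equation}
where the floor is taken coordinatewise. Both distributions in \eqref{eq:llt} give mass $o(1/n)$ to the complement of $Q$, by the hypergeometric \cite{hoeffding} and Gaussian tail bounds.

For $\F\subset\binom{[n]}{\ell}$ and $h\in Q$, let $d_\F(h)$ be the density of $\F$ among the $\ell$-sets with profile $h$. If $\F$ is compressed, then $d_\F$ is increasing. Indeed, take a uniformly random set with profile $h$, and move a random one of its elements in $V_j$ to a random vacant position in $V_{j-1}$. This preserves membership of $\F$, and produces a uniformly random set with $h_j$ increased by one. For $w\in\R^N$, define $f_\F(w):=d_\F(h)$, where $h$ is the point of the box $Q$ nearest to $\lfloor ka+\sigma w\rfloor$. Then $f_\A$, $f_\X$ and $f_\Y$ are increasing, and $f_\X\le f_\Y$. By \eqref{eq:llt},
\begin{equation}\label{eq:transfer}
\E f_\A(W)=\alpha+o(1),\qquad\delta_r(\A)=(1+o(1))\,\E\big[(f_\Y-f_\X)(W+\rho_na)\big]+o(1/n).
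\end{equation}

Take a uniformly random $(k+r)$-set with profile $h$. Deleting $r$ random elements from its last block gives a uniformly random $k$-set with profile $h$. Deleting them from its first block instead gives one with profile $h-r\one$. Hence $d_\Y(h)\ge d_\A(h)$ and $d_\X(h)\le d_\A(h-r\one)$, and so, for large $n$,
\begin{equation}\label{eq:sandwich}
f_\Y(w)\ge f_\A(w),\qquad f_\X(w)\le f_\A(w-\rho_n\one)\qquad\text{whenever }\|w\|_\infty\le\log n.
\end{equation}

\medskip\noindent{\em The lower bound when $\rho>0$.}
Fix $0<\eta<\rho/3$, and put $\rho':=\rho-3\eta$. Call a $(k+r)$-set $B$ {\em regular} if the function $i\mapsto|B\cap[i]|$ stays within $\eta\sigma$ of its piecewise linear interpolation at $n_0,\ldots,n_{N+1}$.

If $C$ is a uniformly random $c$-subset of $[v]$, then
$$\Pr\Big[\max_i\big||C\cap[i]|-ci/v\big|>x\Big]\le4\exp(-x^2/(4v)).$$
To see this, apply the maximal Azuma--Hoeffding inequality \cite{hoeffding} to the martingale $(|C\cap[i]|-ci/v)/(v-i)$, whose increments are at most $2/v$ in absolute value for $i\le v/2$, and use symmetry for $i>v/2$. So, among the sets with any given profile, the proportion that are not regular is at most $4(N+1)\exp(-\eta^2\sigma^2N/(4n))$. We choose $N$ so that this is at most $\eta$ for all large $n$.

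We claim that, for large $n$ and all $w\in\R^N$,
\begin{equation}\label{eq:sep}
f_\X(w)>\eta\quad\Longrightarrow\quad f_\Y(w-\rho'\one)\ge1-\eta.
\end{equation}
Let $h,h'\in Q$ be the points corresponding to $w$ and $w-\rho'\one$, so that $h'\ge h-(\rho'\sigma+1)\one$. If $f_\X(w)>\eta$, then some regular $B\in\X$ has profile $h$. Every regular $B'$ with profile $h'$ then satisfies
$$|B'\cap[i]|\ge|B\cap[i]|-(\rho'\sigma+1)-2\eta\sigma\ge|B\cap[i]|-r\qquad\text{for all }i.$$
Let $A$ consist of the $k$ largest elements of $B$, and let $A'$ consist of the $k$ smallest elements of $B'$. Then $A\in\A$, and
$$|A'\cap[i]|=\min\{|B'\cap[i]|,k\}\ge\max\{|B\cap[i]|-r,0\}=|A\cap[i]|\qquad\text{for all }i.$$
As $\A$ is compressed, $A'\in\A$, and so $B'\in\Y$. This proves \eqref{eq:sep}.

Now define
$$f(w):=\max\{f_\X(w+\rho_na+\rho'b)-\eta,\,0\},\qquad g(w):=\min\{f_\Y(w+\rho_na-\rho'a)+\eta,\,1\}.$$
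Since $a+b=\one$, \eqref{eq:sep} says that $g=1$ wherever $f>0$; in particular, $f\le g$. For large $n$ we have $\rho'\le\rho_n$, and then \eqref{eq:sandwich} gives
$$f(w)\le f_\X(w+\rho_n\one)\le f_\A(w)\le f_\Y(w)\le g(w)\qquad\text{whenever }\|w\|_\infty\le\tfrac12\log n.$$
Therefore the interval $[\E f(W),\E g(W)]$ contains a number $\alpha'=\alpha+o(1)$. By Corollary \ref{cor:func} and \eqref{eq:transfer},
\begin{align*}
G(\alpha',\rho')&\le\E g(W+\rho'a)-\E f(W-\rho'b)\\
&\le\E\big[(f_\Y-f_\X)(W+\rho_na)\big]+2\eta=\delta_r(\A)+2\eta+o(1).
\end{align*}
Letting $n\to\infty$ and then $\eta\to0$, we conclude that $\liminf\delta_r(\A)\ge G(\alpha,\rho)$.

\medskip\noindent{\em The lower bound when $\rho=0$.}
Write $f:=f_\A$ and $\alpha_y:=\Pr[f(W)>y]$. Combining \eqref{eq:transfer} with \eqref{eq:sandwich}, and applying Theorem \ref{thm:gauss} to the up-sets $\{f>y\}$, we obtain
\begin{align}
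\delta_r(\A)&\ge(1-o(1))\,\E\big[f(W+\rho_na)-f(W-\rho_nb)\big]-o(1/n)\notag\\
&\ge(1-o(1))\int_0^1G(\alpha_y,\rho_n)\,dy-o(1/n).\label{eq:layers}
\end{align}
It remains to show that, when $N$ is large, $\alpha_y$ is close to $\alpha$ for most $y$. We do this by showing that $f$ is nearly $\{0,1\}$-valued.

Let $\M_j$ be the family of $(k+r)$-sets from which both a member of $\A$ and a member of $\A^c$ can be obtained by deleting $r$ elements of $V_j$. If deleting some $r$ elements of $V_j$ from $B$ gives a member of $\A$, then so does deleting any $r$ elements of a later block, because $\A$ is compressed. So the $\M_j$ are pairwise disjoint. Using the upper bound already proved, and the fact that $2I(\alpha)<1$, we get
$$\sum_{j=0}^N\mu(\M_j)\le\delta_r(\A)\le\rho_n\qquad\text{for large }n.$$

Let $A$ be a uniformly random $k$-set with profile $h$, where $\|h-ka\|_\infty\le\sigma\min\{\log n,\rho_n^{-1/2}\}$. The profiles in this range have total $P_k$-probability $1-o(1)$. The sets $A\cap V_j$ are independent, so the Efron--Stein inequality \cite[Theorem 3.1]{blm} states that
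$$\operatorname{Var}(1_{A\in\A})\le\sum_{j=0}^N\E\operatorname{Var}(1_{A\in\A}\mid A\setminus V_j).$$
Since $r=o(\sqrt n)$, we can bound each conditional variance by applying \eqref{eq:var}, on the ground set $V_j$, to the family $\{C\subset V_j:C\cup(A\setminus V_j)\in\A\}$. This gives
$$d_\A(h)(1-d_\A(h))\le\frac{48\sqrt{n/N}}{r}\sum_{j=0}^Nd_{\M_j}(h^{(j)}),$$
where $h^{(j)}$ is obtained from $h$ by adding $r$ to each coordinate $h_i$ with $i>j$. For $h$ in our range, \eqref{eq:llt} shows that $P_k(h)=(1+o(1))P_{k+r}(h^{(j)})$, because the relevant Gaussian densities have ratio $\exp(O_N(\rho_n^{1/2}))$. Multiplying by $P_k(h)$ and summing over $h$, we obtain
$$\E\big[f(W)(1-f(W))\big]\le(1+o(1))\frac{48\sqrt{n/N}}{r}\,\rho_n+o(1)=\frac{48}{\sqrt{\kappa(1-\kappa)N}}+o(1).$$
It follows that
$$\int_0^1|\alpha_y-\E f(W)|\,dy\le\E\int_0^1|1_{f(W)>y}-f(W)|\,dy=2\,\E\big[f(W)(1-f(W))\big]\le O_\kappa(N^{-1/2})+o(1).$$
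By Markov's inequality, for large $n$ we have $|\alpha_y-\alpha|\le N^{-1/4}$ for all $y$ outside a set of measure $O_\kappa(N^{-1/4})$. Since $\rho_n\ge1/\sqrt n$, \eqref{eq:layers} and Lemma \ref{lem:G}(a) now yield, for each large $N$,
$$\liminf_{n\to\infty}\frac{\delta_r(\A)}{\rho_n}\ge\big(1-O_\kappa(N^{-1/4})\big)\min_{|x-\alpha|\le N^{-1/4}}2I(x).$$
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}.]
Here $\sigma=\sqrt n/2$. By passing to subsequences, we may assume that $r/\sqrt n$ is bounded or tends to infinity. In the first case, apply Theorem \ref{thm:main}(i) and Lemma \ref{lem:G}(c). In the second, $2\Phi(2r/\sqrt n)-1\to1$, and we apply Theorem \ref{thm:main}(ii), in which $\LL$ is the dictatorship.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:johnson}.]
We may assume that $\mu(b(\F))\le1/\sigma$. Let $\A\subset\binom{[n]}{k-1}$ be the lower shadow of $\F$. Then $\F\subset K^1(\A)$ and $\partial^{+1}(\A)=\F\cup b(\F)$. By \eqref{eq:lym}, we have $\mu(\A)=\alpha+o(1)$ and $\mu(b(\F))\ge\delta_1(\A)$. Now apply Theorem \ref{thm:main}(i) with $r=1$, and Lemma \ref{lem:G}(a).
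\end{proof}

\section{Conclusion and open problems}

Theorem \ref{thm:main} is an asymptotic statement. Our proof gives no explicit rate of convergence, and it does not identify the extremal families for a given $n$. Corollary \ref{cor:half} suggests the following exact version.

\begin{question}
Let $n\equiv2\pmod4$ and $1\le r\le n/2$. Among the families $\A\subset\binom{[n]}{n/2}$ of measure $1/2$, is $\delta_r(\A)$ always minimised by either the majority family or the dictatorship?
\end{question}

The proof of Theorem \ref{thm:gauss} rescales coordinates continuously, and we do not know a substitute for this on the lattice. It would also be interesting to find the asymptotics of $m(n,k,r,\alpha)$ when $\alpha\to0$ with $n$, a range in which Theorem \ref{thm:linear} still applies but Theorem \ref{thm:main} does not.

\end{document}
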